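# A short proof of the stability of Rayleigh–Jeans equilibria for the cubic NLS wave kinetic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escobedo and Menegaki proved global well-posedness and exponential relaxation near the nonsingular Rayleigh–Jeans equilibria of the isotropic wave kinetic equation for the three-dimensional cubic Schrödinger equation. We give a short, self-contained proof of their theorem. The spectral gap follows from one averaging identity and Hardy's inequality, and is at least $2/135$ for every chemical potential. The nonlinear estimates follow from pointwise kernel bounds and the Cauchy–Schwarz inequality.

## 1. The theorem

The equation is

$$
\partial_t f(\omega_0)=\frac1{\sqrt{\omega_0}}\iint W\,\big(f_1f_2f_3-f_0f_2f_3-f_0f_1f_3+f_0f_1f_2\big)\,d\omega_1\,d\omega_2 . \tag{1}
$$

Here $\omega_3=\omega_1+\omega_2-\omega_0$, $f_i=f(\omega_i)$ and $W=\min_i\sqrt{\omega_i}$. The integral is over the set where all $\omega_i>0$.

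For $\mu\ge0$, the Rayleigh–Jeans equilibrium is $n(\omega)=(\omega+\mu)^{-1}$. Substituting $f=n(1+g)$ gives

$$
\partial_tg=F(g)=Lg+\Gamma(g,g)+Q(g,g,g), \tag{2}
$$

where $L$, $\Gamma$ and $Q$ are the linear, quadratic and cubic parts, written out in Section 2. We work in the real Hilbert space $H=L^2((0,\infty);\sqrt\omega\,d\omega)$, with norm $\|\cdot\|$. Put $D(g)=-\langle Lg,g\rangle$, and let

$$
\lambda_\mu=\inf\{D(g):\ g\perp\ker L,\ \|g\|=1\}
$$

be the optimal spectral gap.

**Theorem.**

**(a)** *For every $\mu\ge0$, the operator $-L$ is bounded, self-adjoint and nonnegative on $H$, and $\lambda_\mu\ge 2/135$. Its kernel is $\mathbb Rn$ if $\mu>0$, and $\{0\}$ if $\mu=0$.*

**(b)** *Let $\mu>0$ and $0<\delta<\lambda_\mu$, and set*

$$
\rho=\tfrac1{200}\,\mu^{3/4}\min\{1,\lambda_\mu-\delta\}.
$$

*If $g^{\rm in}\perp\ker L$ and $\|g^{\rm in}\|\le\rho$, then (2) has a unique solution $g\in C^1([0,\infty);H)$ with $g(0)=g^{\rm in}$. For all $t\ge0$,*

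$$
g(t)\perp\ker L,\qquad \|g(t)\|\le e^{-\delta t}\|g^{\rm in}\|.
$$

### Previous results

Menegaki [M] proved $L^2$ stability with a frequency cutoff. Without a cutoff, the theorem is due to Escobedo and Menegaki [EM, Theorems 1 and 2], with unspecified constants $\lambda_\mu,\rho>0$. A gap at $\mu=0$ is contained in their Proposition 4.3. Theirs is the only proof I know of. The later stability theorem of Wang [W] concerns the Kolmogorov–Zakharov spectrum, in different spaces.

The main difficulty is that the integral part of $L$ is not compact. The proof of the gap in [EM] combines:

- a classification of the collision invariants;
- a lower bound on the collision frequency and a low-frequency estimate;
- a high-frequency estimate, by Fourier analysis and nonstationary phase;
- a logarithmic cutoff argument;
- local compactness and an argument by contradiction.

The nonlinear terms are estimated there by dyadic decomposition in all the frequencies.

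### What is new

The contribution is the proof, together with its explicit constants.

1. Lemma 2 replaces all the steps listed above. In the variable $u=\omega+\mu$, one average of the collision difference turns the gap inequality into Hardy's inequality. The kernel of $L$ is obtained as a consequence.
2. Lemma 3 treats all the nonlinear terms by one rule, without a dyadic decomposition.
3. All the bounds hold with absolute values inside the integrals, for arbitrary elements of $H$. The symmetrisations and the conservation of mass therefore need no truncation or density argument.

The overall scheme (gap, multilinear bounds, energy inequality) is the standard one, also used in [EM]. The coordinates $\alpha,\beta,\gamma$ below are a shifted version of those used there at high frequency. Averaging a Cauchy-type functional equation to obtain a differential equation is a classical device. So is the proof of Hardy's inequality [HLP] by Minkowski's inequality, which we include.

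Beyond elementary integration and Hilbert space theory, the proof uses only the Picard–Lindelöf theorem. It occupies Sections 2–5. The appendix recovers the side assertions of [EM, Theorem 1 and Corollary 1.2], which the proof does not need.

## 2. Notation and the Dirichlet form

We regard all functions as functions of $u=\omega+\mu\in(\mu,\infty)$, and keep $\omega$ as an abbreviation for $u-\mu$. Thus $n=1/u$. Let

$$
\Sigma=\{(u_0,u_1,u_2,u_3)\in(\mu,\infty)^4:\ u_0+u_3=u_1+u_2\},
\qquad dm=\frac{W\,d\sigma}{u_0u_1u_2u_3}.
$$

Here $d\sigma$ is Lebesgue measure in any three of the four coordinates. The choice does not matter, since the Jacobians are $\pm1$. Put $(\epsilon_0,\epsilon_1,\epsilon_2,\epsilon_3)=(1,-1,-1,1)$ and

$$
\Delta h=h_0-h_1-h_2+h_3 .
$$

Substituting $f=(1+g)/u$ in (1) gives

$$
F(g)(u_0)=\frac1{\sqrt{\omega_0}}\iint\frac{W\,P(g)}{u_1u_2u_3}\,du_1\,du_2,
\qquad
P(g)=\sum_{i=0}^3\epsilon_iu_i\prod_{k\ne i}(1+g_k).
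$$

In weak form,

$$
\langle F(g),\psi\rangle=\int_\Sigma u_0\psi_0\,P(g)\,dm . \tag{3}
$$

Since $\sum_i\epsilon_iu_i=0$ on $\Sigma$, expanding the products gives

$$
P(g)=\sum_{S\subset\{0,1,2,3\}}c_S\prod_{i\in S}g_i,
\qquad
c_S=\sum_{i\notin S}\epsilon_iu_i=-\sum_{i\in S}\epsilon_iu_i . \tag{4}
$$

The terms with $|S|=0$ or $4$ vanish. Those with $|S|=1,2,3$ define $L,\Gamma,Q$, respectively. In particular, the linear part of $P(g)$ is $-\Delta(ug)$.

The four index permutations $\mathrm{id}$, $(01)(23)$, $(02)(13)$, $(03)(12)$ preserve $m$, and preserve $\Delta h$ up to sign. Let $\Sigma_0\subset\Sigma$ be the set where $u_0$ is the smallest coordinate. Its four images partition $\Sigma$ up to a null set. We parametrise $\Sigma_0$ by

$$
(u_0,u_1,u_2,u_3)=(u,\alpha u,\beta u,\gamma u),\qquad u>\mu,\quad\alpha,\beta>1,\quad\gamma=\alpha+\beta-1 .
$$

In these coordinates $m$ is a product measure:

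$$
dm=\frac{\sqrt{u-\mu}\,du}{u^2}\;\frac{d\alpha\,d\beta}{\alpha\beta\gamma}. \tag{5}
$$

All integrals in $(\alpha,\beta)$ below are over $(1,\infty)^2$.

**Lemma 1.** *Let $\mu\ge0$, $g\in H$ and $h=ug$. Then $\int_\Sigma h_i^2\,dm\le64\|g\|^2$ for each $i$.*

*Proof.* For $s\ge1$, the substitution $v=su$ gives

$$
\int_\mu^\infty h(su)^2\,\frac{\sqrt{u-\mu}}{u^2}\,du
=\sqrt s\int_{s\mu}^\infty g(v)^2\sqrt{v-s\mu}\,dv\le\sqrt s\,\|g\|^2 .
$$

We have $\gamma\ge\max(1,\alpha,\beta)\ge\sqrt{\alpha\beta}$. By symmetry and (5),

$$
\int_\Sigma h_i^2\,dm=\sum_{k=0}^3\int_{\Sigma_0}h_k^2\,dm
\le\|g\|^2\iint\frac{4\sqrt\gamma}{\alpha\beta\gamma}\,d\alpha\,d\beta
\le4\|g\|^2\iint\frac{d\alpha\,d\beta}{(\alpha\beta)^{5/4}}=64\|g\|^2 .\qquad\square
$$

By Cauchy–Schwarz, each of the four linear terms in (3) has absolute integral at most $64\|\psi\|\|g\|$. Hence $L$ is bounded, and we may symmetrise:

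$$
-\langle Lg,\psi\rangle=\frac14\int_\Sigma\Delta(ug)\,\Delta(u\psi)\,dm .
$$

So $-L$ is self-adjoint and nonnegative, and

$$
D(g)=\int_{\Sigma_0}(\Delta h)^2\,dm,\qquad h=ug. \tag{6}
$$

## 3. The spectral gap

**Lemma 2.** *Let $\mu\ge0$. For every $g\in H$ there is $c\in\mathbb R$ such that*

$$
\|g-cn\|^2\le\tfrac{135}2\,D(g).
$$

*Proof.* Let $h=ug$.

**Step 1: average the collision difference.** Give $(\alpha,\beta)$ the probability density $2\gamma^{-3}$. Then $\alpha$ and $\beta$ each have density $s^{-2}$ on $(1,\infty)$, and $\gamma$ has density $2(s-1)s^{-3}$. Since

$$
s^{-2}+s^{-2}-2(s-1)s^{-3}=2s^{-3},
$$

we obtain

$$
\iint\big[h(u)-h(\alpha u)-h(\beta u)+h(\gamma u)\big]\frac{2\,d\alpha\,d\beta}{\gamma^3}=h(u)-\phi(u), \tag{7}
$$

where

$$
\phi(u)=2\int_1^\infty\frac{h(su)}{s^3}\,ds=2u^2\int_u^\infty\frac{h(v)}{v^3}\,dv .
$$

The four terms in (7) may be integrated separately. Indeed, for $u>\mu$ the integral $\int_1^\infty|h(su)|s^{-2}\,ds=u\int_u^\infty|g(v)|v^{-1}\,dv$ is finite by Cauchy–Schwarz, because $g\in H$.

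Put $w=(h-\phi)/u$. Apply Cauchy–Schwarz to (7), and integrate against $u^{-2}\sqrt{u-\mu}\,du$. By (5) and (6),

$$
\|w\|^2\le\Big(\iint\frac{4\alpha\beta}{\gamma^5}\,d\alpha\,d\beta\Big)D(g)=\frac56\,D(g). \tag{8}
$$

To evaluate the constant, integrate first along $\gamma=1+s$. This gives

$$
4\int_0^\infty\frac{s(1+s)+s^3/6}{(1+s)^5}\,ds=4\Big(\frac16+\frac1{24}\Big)=\frac56 .
$$

**Step 2: recover $g$ from $w$.** The function $\phi$ is locally absolutely continuous, and

$$
\phi'=\frac{2(\phi-h)}u=-2w .
$$

Since $w\in H$, it is integrable near $u=\mu$. Hence $\phi(u)=c-2\int_\mu^uw(v)\,dv$ for some constant $c$. As $g=w+\phi/u$,

$$
g-cn=w-\frac2u\int_\mu^uw(v)\,dv .
$$

It remains to use Hardy's inequality. Since $u\ge\omega$,

$$
\Big|\frac1u\int_\mu^uw(v)\,dv\Big|\le\int_0^1|w(\mu+s\omega)|\,ds .
$$

By Minkowski's inequality, the right side has norm at most $\int_0^1s^{-3/4}\|w\|\,ds=4\|w\|$. Therefore $\|g-cn\|\le9\|w\|$. Now (8) gives the result, as $81\cdot\frac56=\frac{135}2$. $\square$

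**Proof of Theorem (a).** Let $\mu>0$. Then $n\in H$, and $Ln=0$ because $\Delta1=0$. Lemma 2 shows that $\ker L=\mathbb Rn$. For $g\perp n$ it gives

$$
\|g\|^2\le\|g-cn\|^2\le\tfrac{135}2D(g).
$$

If $\mu=0$, then $n\notin H$, which forces $c=0$ in Lemma 2. The same bound then holds for all $g\in H$. $\square$

## 4. The nonlinear terms

**Lemma 3.** *Let $\mu>0$, and let $\psi,g^0,\dots,g^3\in H$ have norm at most $1$. Put*

$$
I_S=\int_\Sigma\frac{W|c_S|}{u_1u_2u_3}\,|\psi(u_0)|\prod_{i\in S}|g^i(u_i)|\,d\sigma .
$$

*Then*

$$
\sum_{|S|=2}I_S\le162\,\mu^{-3/4},\qquad\sum_{|S|=3}I_S\le24\,\mu^{-3/2}.
$$

*Proof.* **A basic estimate.** Suppose that $\{p,q,r\}=\{1,2,3\}$ and $j\in\{0,r\}$. For $A,B\in L^1(du)$,

$$
\int_\Sigma(\omega_0\omega_j)^{1/4}\,\big|\psi(u_0)\,g^j(u_j)\,A(u_p)\,B(u_q)\big|\,d\sigma\le\|A\|_{L^1}\|B\|_{L^1}. \tag{9}
$$

To see this, use the coordinates $(u_0,u_p,u_q)$. For fixed $u_p,u_q$ we have $u_j=\pm u_0+\text{const}$. Cauchy–Schwarz in $u_0$ then gives (9).

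We will also use the following bounds, for $\|g\|\le1$:

$$
\|u^{-5/4}\|_{L^1}=4\mu^{-1/4},\qquad
\|u^{-3/4}g\|_{L^1}\le\sqrt2\,\mu^{-1/2},\qquad
\|u^{-1}g\|_{L^1}\le\sqrt2\,\mu^{-3/4}. \tag{10}
$$

The second is Cauchy–Schwarz with $\int_\mu^\infty u^{-3/2}\omega^{-1/2}\,du=2/\mu$. The third follows from it because $u\ge\mu$.

**Choice of indices.** Fix $S$. Let $T$ be whichever of $S$ and its complement does not contain $0$. Split $\Sigma$ into $|T|$ pieces, according to the index $r\in T$ for which $u_r$ is largest. By (4), $c_S=\pm\sum_{i\in T}\epsilon_iu_i$. This sum has at most two terms of each sign, so on the piece labelled $r$,

$$
|c_S|\le2u_r . \tag{11}
$$

Set $j=0$ if $0\in S$, and $j=r$ otherwise. We can then name the two elements of $\{1,2,3\}\setminus\{r\}$ as $p,q$ so that $S=\{j,p,q\}$ or $S=\{j,p\}$.

**Cubic terms: $S=\{j,p,q\}$.** By (11) and $W\le(\omega_0\omega_j)^{1/4}$,

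$$
\frac{W|c_S|}{u_1u_2u_3}\le2\,(\omega_0\omega_j)^{1/4}\,u_p^{-1}u_q^{-1}.
$$

Apply (9) with $A=u^{-1}g^p$ and $B=u^{-1}g^q$. By (10), each piece contributes at most $4\mu^{-3/2}$. There are six pairs $(S,r)$, which gives the cubic bound.

**Quadratic terms: $S=\{j,p\}$.** The factor $g^q$ is now absent, and $u_q^{-1}$ just fails to be integrable. We gain the missing decay by moving a quarter power from $u_p$ to $u_q$.

Let $M=\max(u_0,u_j,u_p)$. By (4) and (11), $|c_S|\le2\min(M,u_r)$. The relation $u_0+u_3=u_1+u_2$ gives $u_q\le2\max(M,u_r)$. Since $x\le x^{1/4}$ on $[0,1]$,

$$
\frac{|c_S|}{u_r}\le\frac{2M}{\max(M,u_r)}\le2\Big(\frac{2M}{u_q}\Big)^{1/4}.
$$

Also, $W^4$ is at most the product of the two smallest entries of the list $(\omega_0,\omega_j,\omega_p)$. Since $u_p\le M$,

$$
W^4\le\omega_0\omega_j\,\frac{u_p-\mu}{M-\mu}\le\omega_0\omega_j\,\frac{u_p}M .
$$

When we combine these bounds, $M$ cancels:

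$$
\frac{W|c_S|}{u_1u_2u_3}\le2^{5/4}(\omega_0\omega_j)^{1/4}\,u_p^{-3/4}u_q^{-5/4}.
$$

Apply (9) with $A=u^{-3/4}g^p$ and $B=u^{-5/4}$. By (10), each piece contributes at most $2^{15/4}\mu^{-3/4}$. There are twelve pairs $(S,r)$, and $12\cdot2^{15/4}<162$. $\square$

## 5. Proof of Theorem (b)

**Local solution.** By Lemmas 1 and 3, Tonelli's theorem and duality, the integrals defining $L$, $\Gamma$ and $Q$ converge absolutely for almost every $u_0$. They define bounded linear, bilinear and trilinear maps into $H$. Thus $F:H\to H$ is Lipschitz on bounded sets.

By the Picard–Lindelöf theorem, (2) has a unique maximal $C^1$ solution with $g(0)=g^{\rm in}$. This solution is global if it stays bounded.

**Orthogonality.** Take $\psi=n\in H$ in (3). For every $g\in H$,

$$
\langle F(g),n\rangle=\int_\Sigma P(g)\,dm=0,
$$

because the integral converges absolutely and $P(g)$ changes sign under $(01)(23)$. Hence $g(t)\perp n$ for as long as the solution exists.

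**Decay.** Put $y(t)=\mu^{-3/4}\|g(t)\|$. By the definition of $\lambda_\mu$ and Lemma 3,

$$
\frac12\frac d{dt}\|g\|^2\le\big(-\lambda_\mu+162\,y+24\,y^2\big)\|g\|^2 . \tag{12}
$$

Let $y_*=\frac1{186}\min\{1,\lambda_\mu-\delta\}$, so that $y(0)<y_*$. While $y\le y_*$, the bracket in (12) is at most $-\delta$, and so $y(t)\le e^{-\delta t}y(0)$. By continuity, $y$ never reaches $y_*$. The solution is therefore global, and $\|g(t)\|\le e^{-\delta t}\|g^{\rm in}\|$ for all $t\ge0$. $\blacksquare$

## Appendix. The side assertions of [EM]

Nothing here is used above. The last two arguments follow the ideas of [EM].

**The semigroup.** Let $\mu\ge0$. Since $-L$ is bounded, self-adjoint and nonnegative, the spectral theorem shows that $e^{tL}$ is a contraction semigroup and that $\|Le^{tL}\|\le\sup_{x\ge0}xe^{-tx}=1/(et)$. It also shows that $e^{tL}$ converges strongly to the orthogonal projection onto $\ker L$.

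**The endpoint rate.** In (b) we have $162y+24y^2\le e^{-\delta t}$. Inserting this in (12) gives $\|g(t)\|\le e^{1/\delta}e^{-\lambda_\mu t}\|g^{\rm in}\|$.

**Positivity.** In (b), $f=n(1+g)$ belongs to $C^1([0,\infty);H)$, because $n\in H\cap L^\infty$. We show that $f(0)\ge0$ implies $f(t)\ge0$.

Put $\bar g=\max(g,-1)$ and $z=\bar g-g\ge0$. Both are bounded pointwise by $|g|$. The functional $g\mapsto\frac12\|z\|^2$ is $C^1$ on $H$, with gradient $-z$. Where $z(u_0)>0$ we have $1+\bar g_0=0$, so $P(\bar g)=u_0\prod_{k=1}^3(1+\bar g_k)\ge0$. Hence $\langle F(\bar g),z\rangle\ge0$, and

$$
\frac12\frac d{dt}\|z\|^2=-\langle F(g),z\rangle\le\langle F(\bar g)-F(g),z\rangle\le C\|z\|^2 .
$$

Since $z=0$ initially, Grönwall's inequality gives $z=0$ for all time.

**Noncompactness.** Let $K_\mu$ be the part of $L$ coming from $S=\{1\},\{2\},\{3\}$. Regard functions again as functions of $\omega$, with $u_i=\omega_i+\mu$. Then

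$$
\langle K_\mu g,\psi\rangle=\int W\psi_0\Big(\frac{g_1}{u_2u_3}+\frac{g_2}{u_1u_3}-\frac{g_3}{u_1u_2}\Big)d\sigma .
$$

Take $\psi=\mathbf 1_{[1,2]}$ and $g=\omega^{-1}\mathbf 1_{[1/N,N]}$. For $\mu=0$, Lemma 1 gives $\int u_0\psi_0\,dm\le\int(u_0\psi_0)^2dm<\infty$. So by dominated convergence, $\langle K_0g,\psi\rangle\to\int u_0\psi_0\,dm>0$ as $N\to\infty$. Fix $N$ with $\langle K_0g,\psi\rangle\neq0$.

The dilation $U_Rg(\omega)=R^{-3/4}g(\omega/R)$ is unitary on $H$, and $U_Rg\rightharpoonup0$ as $R\to\infty$. For any $\mu\ge0$, scaling and dominated convergence give

$$
\langle K_\mu U_Rg,U_R\psi\rangle=\langle K_{\mu/R}\,g,\psi\rangle\longrightarrow\langle K_0g,\psi\rangle\ne0 .
$$

The majorant is supplied by Lemma 1 at $\mu=0$. Hence $K_\mu$ is not compact.
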